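\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[Sharp Stochastic Extinction]{Sharp Stochastic Extinction\\
\large Optimal Noise Conditions for Average Lyapunov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"oldes and Stacy proved that an invariant set of a Feller process on a locally compact space attracts nearby trajectories if an average Lyapunov function $V$ has exponent $\alpha>0$ and two martingales have linearly growing variance. We work on an arbitrary Polish space, replace the variance bound by a tail envelope $g$, and show that the theorem holds precisely when $g$ is integrable at infinity. The probability that extinction fails from the level $V=v$ is then at most $(1+o(1))\alpha^{-1}\int_v^\infty g$, and this bound is attained. When the invariant set is accessible, we prove almost sure extinction from a one-sided strong law of large numbers, with no moment bound. We give applications to ecological models with one logarithmic moment and to parabolic SPDEs.
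\end{abstract}

\maketitle

\section{Introduction}

Many models in ecology, epidemiology and fluid mechanics are Markov processes $(X_t)_{t\ge0}$ whose state space $\M$ contains a closed invariant set $\M_0$, on which a species, a disease or a turbulent mode is absent. One speaks of extinction when $d(X_t,\M_0)\to0$. Extinction criteria have two parts. The first is a sign condition on a Lyapunov exponent, which depends only on the dynamics in $\M_0$. The second limits the random fluctuations, so that they cannot undo the trend described by the exponent. In this paper we determine how weak the second part can be.

\subsection{Average Lyapunov Functions and Earlier Work}
Let $V$ be a function that can be large only near $\M_0$, and write
\[
V(X_t)=V(X_0)+\int_0^tH(X_s)\,ds+M^V_t ,
\]
with $M^V$ a martingale. The sign condition is that $\int H\,d\mu\ge\alpha>0$ for every invariant probability measure $\mu$ on $\M_0$. On its own it proves nothing. For example, the logistic diffusion $dx=x(1-x)dt+x\,dB$ is positive recurrent on $(0,\infty)$, although $V=1/x$ gives $H\equiv1$.

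After results for classes of ecological models \cite{HN18,BS19,HNC21}, F\"oldes and Stacy \cite{FS24} proved a general theorem on locally compact spaces. They confine the process with a second function $W$ satisfying $\Ll W\le K-W'$. Their Assumption 5 makes the variances of $M^V_t$ and of the analogous martingale $M^W_t$ grow at most linearly. Their main result \cite[Theorem 3.2]{FS24} states that
\begin{equation}\label{eq:goal}
\liminf_{t\to\infty}V(X_t)/t\ge\alpha
\end{equation}
with probability tending to one as $V(X_0)\to\infty$ with $W(X_0)$ bounded. Under an accessibility condition, \eqref{eq:goal} holds almost surely \cite[Theorem 3.5]{FS24}. They point out that their noise condition is stronger than the one in Bena\"im's persistence theory \cite{Ben18}, which asks only for the strong law of large numbers.

The closest later work is by Nguyen and Nguyen \cite{NN26}, again on locally compact spaces. In \cite[Section 2.2]{NN26} they keep the variance bound and replace $W$ by positivity of $H$ near infinity. In \cite[Section 2.3]{NN26} they allow $|H|^p+(\Gamma V)^{p/2}\lesssim 1+W$ with $p>1$, where $\Gamma$ is the carr\'e du champ. For this they require that $\Ll W\le K-\gamma W$, $\Gamma W\lesssim W^2$, $\Ll W^2\lesssim W^2$, and that $M^W$ is continuous. Both theorems give \eqref{eq:goal} with some positive constant in place of $\alpha$. None of these theorems states a rate for the probability of failure. Persistence on general Polish spaces is treated in \cite{FS26}, which defers extinction to a later paper. The passage from extinction to convergence in law is studied in \cite{BHT26}.

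\subsection{Our Results}
We measure the downward fluctuations of a martingale by an \emph{envelope} $g$. Roughly, $g(r)$ bounds the rate of drops of size $r$. Linear growth of the variance corresponds to $g(r)=Cr^{-2}$.

\emph{The threshold and the optimal bound.} On any Polish space, if $\int^\infty g<\infty$, then \eqref{eq:goal} fails with probability at most
\[
\frac{1+o(1)}{\alpha}\int_{V(X_0)}^\infty g(r)\,dr
\]
(Theorem \ref{main}). For every integrable $g$ this bound is attained. For every other $g$ there is a process that never goes extinct (Theorem \ref{optimal}). Under the original assumptions of \cite{FS24}, the optimal bound is $(1+o(1))K^2/(\alpha V(X_0))$.

\emph{No noise condition on $W$.} If $\Ll W\le K-\gamma W$ with $W$ proper, it suffices that $H^-+\sqrt{\Gamma V}\le h(W)$ for an increasing concave $h\ge0$ on $[0,\infty)$ with $\int^\infty h(w)w^{-2}dw<\infty$. This integral test is sharp (Theorem \ref{single}).

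\emph{Extinction under the strong law.} The global theorem of \cite{FS24} remains true when Assumption 5 is replaced by the strong law of large numbers (Theorem \ref{global}). The local theorem becomes false under the same replacement.

\subsection{Our Method}
We add to $H$ a small multiple of $W'$, truncate, and then add a large multiple of $d(\cdot,\M_0)$. A compactness argument shows that the resulting bounded function has time averages at least about $\alpha$, uniformly over \emph{all} initial points in $\M$. The extinction problem then reduces, up to an exponentially small error, to the probability that a martingale crosses a straight line. For the global theorem we compare $V(X_t)$ with its minimum with a slower process. This shows that $H$ has positive mean under any ergodic measure outside $\M_0$, which contradicts stationarity.

Several ingredients have classical ancestors. Uniform bounds on time averages in terms of invariant measures appear in \cite{Sch98}, and our treatment of mass lost at infinity follows an idea found in \cite{LS06}. Combining $V$ linearly with $W$, and assuming only positivity of the drift near infinity, are ideas from \cite{NN26}. For chains whose drift is positive at every high level, rather than on average, integral tests for transience and counterexamples with rare large drops are known \cite{FD01,DKW12}. For random walks with subexponential steps, the integrated tail divided by the drift is Veraverbeke's formula \cite{Ver77}.

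\subsection{Discussion of our Examples}
Besides the examples that prove optimality, we give two applications. For the discrete-time ecological models of \cite{HNC21}, we reduce the $2+\eps$ two-sided logarithmic moments used in \cite{FS24} to a one-sided first moment condition. For parabolic SPDEs with nonlinear multiplicative noise, we prove a principle of linearized stability. Compactness of the projective process, a main difficulty in \cite{FS26}, is not needed there, because high frequencies make $H$ large and so favor extinction.

\subsection{Organization of Paper}
Section \ref{sec:notation} lists the assumptions and Section \ref{sec:results} states the theorems. Section \ref{sec:facts} collects the tools. The local theorems are proved in Section \ref{sec:local} and the global one in Section \ref{sec:global}. Section \ref{sec:examples} contains the extremal examples and the applications.

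\section{Notation and Assumptions}\label{sec:notation}

Throughout, $(\M,d)$ is a Polish space with $d\le1$, the set $\M_0\subset\M$ is nonempty and closed, and $\M_+\subset\M\setminus\M_0$ is Borel. We fix a filtration $(\mathcal F_t)$ satisfying the usual conditions. For $x\in\M$, let $X^x$ be a cadlag homogeneous $(\mathcal F_t)$-Markov process started at $x$, with jointly measurable semigroup $\Pp_tf(x)=\E f(X^x_t)$. We often omit the starting point.

We write $\mu f=\int f\,d\mu$ and $z^\pm=\max(\pm z,0)$. The set of invariant probability measures carried by $S$ is $P_{inv}(S)$. A function is \emph{proper} if it is continuous and has compact sublevel sets.

\subsection{Invariance and Lyapunov Functions}

\begin{ass}\label{asA}
A process started in $\M_0$, or in $\M_+$, almost surely stays in that set for all times. Each $\Pp_t$ maps $C_b(\M)$ into itself.
\end{ass}

\begin{ass}\label{asB}
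There are Borel functions $V:\M_+\to\R$ and $H:\M\to(-\infty,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $V(x_n)\to\infty$, then $d(x_n,\M_0)\to0$.
\item For each $y\in\M_+$ there is an adapted cadlag process $M^V$ with $M^V_0=0$ such that, almost surely, $H(X^y_\cdot)$ is locally integrable and
\begin{equation}\label{eq:V}
V(X^y_t)\ge V(y)+\int_0^tH(X^y_s)\,ds+M^V_t\qquad\text{for all }t\ge0 .
\end{equation}
\end{enumerate}
\end{ass}

At this stage $M^V$ need not be a martingale.

\begin{ass}\label{asC}
There are Borel functions $W:\M\to[0,\infty)$, $W':\M\to[0,\infty]$ and $\Ll W$, and a constant $K>0$, such that $\Ll W\le K-W'$ and
\[
M^W_t=W(X^x_t)-W(x)-\int_0^t\Ll W(X^x_s)\,ds
\]
is a well-defined cadlag local martingale for each $x\in\M$.
\end{ass}

The choice $W=W'=0$ is allowed.

\begin{deff}
Let $\alpha>0$. A function $F:\M\to(-\infty,\infty]$ is \emph{$\alpha$-admissible} if it is lower semicontinuous, the set $\{F\le a\}$ is compact for every $a<\alpha$, and $\mu F\ge\alpha$ for every $\mu\in P_{inv}(\M_0)$.
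\end{deff}

The first two properties make $F$ bounded below, so $\mu F$ is well defined.

\begin{ass}\label{asD}
There is $\alpha>0$ such that $H+\eps W'$ is $\alpha$-admissible for every $\eps>0$.
\end{ass}

\begin{rem}\label{rem:FS}
Assumptions 1--4 of \cite{FS24} imply Assumptions \ref{asA}--\ref{asD}. Indeed, there $H$ is continuous, $W'$ is proper, $|H|/W'\to0$ at infinity, and $\mu H\ge\alpha$ on $P_{inv}(\M_0)$.
\end{rem}

For $y\in\M_+$, the event of extinction at rate $\alpha$ is
\[
\Ex^y=\Big\{\liminf_{t\to\infty}V(X^y_t)/t\ge\alpha\Big\}.
\]

\subsection{Envelopes}
An \emph{envelope function} is a nonincreasing $g:(0,\infty)\to(0,\infty)$ such that $r^2g(r)$ is nondecreasing. Such a function is continuous. We put $\bar g(v)=\int_v^\infty g(r)\,dr$, and call $g$ \emph{integrable} if $\bar g(1)<\infty$. The monotonicity of $r^2g(r)$ gives, for $v\ge1$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:g}
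\bar g(v)\ge vg(v)\ge g(1)/v,\qquad g(\theta v)\le\theta^{-2}g(v),\qquad \bar g(\theta v)\le\theta^{-1}\bar g(v).
\end{equation}
Let $\rho(z)=z^2\wedge1$ for $z\le0$ and $\rho(z)=z^2\wedge2z$ for $z\ge0$.

\begin{deff}\label{def:env}
Let $\B\subset\M_+$, and for each starting point $y\in\B$ let $N$ be a cadlag process with $N_0=0$. We say that $N$ \emph{has envelope $g$ on $\B$} if there is a constant $u\ge0$ such that, for each $y\in\B$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $N$ is a martingale, the function $\phi=1/g$ extended by $\phi(0)=0$ is convex, and
\[
\E\phi(N_t^-)\le u+t\qquad\text{for all }t\ge0 .
\]
\item $N$ is a local martingale, its continuous part satisfies $d\langle N^c\rangle_t=\sigma_t^2dt$, its jumps have compensator $\nu_t(dz)dt$, and
\[
\frac{\sigma_t^2}{r^2}+\int\rho(z/r)\,\nu_t(dz)\le\chi_t\,g(r)\qquad\text{for all }r\ge1,
\]
where $\chi\ge0$ is a process with $\E\int_0^t\chi_s\,ds\le u+t$ for all $t\ge0$.
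\end{enumerate}
\end{deff}

\begin{rem}\label{rem:env}
By (a), a martingale with $\E|N_t|^p\le C(u+t)$ and $1<p\le2$ has the integrable envelope $Cr^{-p}$. The expression in (b) is a one-sided variant of Pruitt's function \cite{Pru81}. It reaches the first moment, since for a random variable $\zeta\ge0$,
\[
\int_0^\infty\E\big[1\wedge(\zeta/r)^2\big]\,dr=2\E\zeta .
\]
\end{rem}

\section{Main Results}\label{sec:results}

We begin with the local extinction theorem and its optimality.

\begin{thm}\label{main}
Let Assumptions \ref{asA}--\ref{asD} hold, and let $W$ be bounded on $\B\subset\M_+$. Suppose that, on $\B$, the process $M^V$ has an integrable envelope $g$ and $-M^W$ has an envelope $g_1\le C_1g$ for some constant $C_1$. Then for every $\eta>0$ there is $D>0$ such that
\[
\Prb(\Ex^y)\ge1-\frac{1+\eta}{\alpha}\int_{V(y)}^\infty g(r)\,dr\qquad\text{for all }y\in\B\cap\{V\ge D\}.
\]
Moreover, $\Ex^y=\{V(X^y_t)\to\infty\}$ almost surely for every $y\in\B$.
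\end{thm}

\begin{thm}\label{optimal}
Let $\alpha>0$ and let $g$ be any envelope function. There is a process on a compact space which satisfies Assumptions 1--4 of \cite{FS24} with $V\ge0$ and $W\equiv1$, for which $M^V$ has envelope $g$ on $\M_+$, and which behaves as follows.
\begin{enumerate}[label=(\roman*)]
\item If $g$ is integrable, then $1-\Prb(\Ex^y)\sim\alpha^{-1}\bar g(V(y))$ as $V(y)\to\infty$.
\item Otherwise $\Prb(d(X^y_t,\M_0)\to0)=0$ for every $y\in\M_+$, although $M^V_t/t\to0$ almost surely.
\end{enumerate}
The envelope holds in sense (b), and also in sense (a) whenever $\phi$ is convex.
\end{thm}

\begin{cor}\label{cor:FS}
Under Assumptions 1--5 of \cite{FS24}, with their constant $K$, we have for all $m>0$
\[
\limsup_{V(y)\to\infty,\ W(y)\le m}V(y)\big(1-\Prb(\Ex^y)\big)\le K^2/\alpha .
\]
For all $K\ge1$ and $\alpha>0$, equality holds for some process.
\end{cor}

The next theorem places no condition on $M^W$.

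\begin{thm}\label{single}
Let Assumptions \ref{asA}--\ref{asC} hold with $W\ge1$ proper, $W'$ finite and continuous, and $H$ lower semicontinuous. Let $h:[1,\infty)\to(0,\infty)$ be nondecreasing with $h(w)/w$ nonincreasing, and put $G=W'h(W)/W$. Suppose that, for some $\alpha>0$:
\begin{enumerate}[label=(\roman*)]
\item $H+G\ge\alpha$ outside a compact set, and $\mu H\ge\alpha$ for all $\mu\in P_{inv}(\M_0)$;
\item $M^V$ is a locally square integrable martingale with
\[
\langle M^V\rangle_t\le\int_0^tG(X_s)h(W(X_s))\,ds .
\]
\end{enumerate}
If $\int_1^\infty h(w)w^{-2}dw<\infty$, then there is a constant $C$ such that
\[
\Prb(\Ex^y)\ge1-C\int_{V(y)}^\infty\frac{h(w)}{w^2}\,dw\qquad\text{whenever }V(y)\ge W(y).
\]
If the integral diverges, there is a process satisfying all the other hypotheses, with $W'=W$ and $M^V\equiv0$, such that $\Prb(\Ex^y)=0$ for all $y\in\M_+$.
\end{thm}

In (i), $H^-$ is $\mu$-integrable by Lemma \ref{lem:W}. We claim sharpness here for the integral test, not for the order of the bound.

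\begin{rem}
The theorem of \cite[Section 2.2]{NN26} follows from Theorem \ref{main} with $W=W'=0$ and $g=Cr^{-2}$. Take for $\alpha$ the smaller of the exponent and the positive lower bound of $H$ near infinity. The theorem of \cite[Section 2.3]{NN26} follows from Theorem \ref{single} with $W'=\gamma W$ and $h(w)=Cw^{1/p}$. Its conditions on $\Gamma W$, on $\Ll W^2$ and on the continuity of $M^W$ are not needed, and the rate is the full exponent.
\end{rem}

For global extinction we use the accessibility condition of \cite{FS24}: for every $x\in\M_+$ there is $m>0$ such that
\begin{equation}\label{eq:acc}
\int_0^\infty e^{-t}\,\Prb\big(V(X^x_t)>D,\ W(X^x_t)<m\big)\,dt>0\qquad\text{for all }D>0 .
\end{equation}

\begin{thm}\label{global}
Let Assumptions \ref{asA}--\ref{asD} hold, with equality in \eqref{eq:V} and with $M^V$ a local martingale. Suppose that $\M=\M_0\cup\M_+$ and that \eqref{eq:acc} holds.
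\begin{enumerate}[label=(\roman*)]
\item Suppose that, from every point of $\M_+$, almost surely
\[
\liminf_{t\to\infty}\frac{M^V_t}{t}\ge0\qquad\text{and}\qquad\limsup_{t\to\infty}\frac1t\int_0^tW'(X_s)\,ds<\infty .
\]
Then $\Prb(\Ex^y)=1$ for all $y\in\M_+$.
\item Suppose that $V$ is bounded below and that $(M^V_t)^-/t\to0$ in probability from every point of $\M_+$. Then $\Prb(V(X^y_t)\ge at)\to1$ for all $a<\alpha$ and $y\in\M_+$.
\end{enumerate}
\end{thm}

By \eqref{eq:Wpath} below, the hypotheses of (i) hold if $M^V_t/t\to0$ and $M^W_t/t\to0$ almost surely. Remark \ref{rem:necessary} discusses their necessity.

Both local theorems are deduced from the following comparison, which needs no martingale property.

\begin{thm}\label{compare}
Let Assumptions \ref{asA} and \ref{asB} hold. Suppose that $H\ge F$ on $\{V>A_0\}$ for some $A_0\ge0$ and some $\alpha$-admissible $F$.
\begin{enumerate}[label=(\roman*)]
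\item For every $\theta\in(0,1)$ there are $c,D>0$ such that, if $v=V(y)\ge D$, then
\[
\Prb\big(V(X^y_t)\not\to\infty\big)\le\Prb\big(M^V_t<-\theta(v+\alpha t)\text{ for some }t\big)+e^{-cv}.
\]
\item For every $y\in\M_+$, almost surely on $\{V(X^y_t)\to\infty\}$,
\[
\liminf_{t\to\infty}\frac1t\int_0^tH(X^y_s)\,ds\ge\alpha .
\]
\end{enumerate}
\end{thm}

\section{General Facts}\label{sec:facts}

\subsection{Uniform Bounds on Time Averages}
In this subsection only Assumption \ref{asA} is in force.

\begin{lem}\label{lem:avg}
Let $F$ be $\alpha$-admissible and $0<a<\alpha$. There is an integer $n\ge1$ such that the bounded function $f_n=(F\wedge n)+n\,d(\cdot,\M_0)$ satisfies
\[
\frac1n\int_0^n\Pp_sf_n(x)\,ds\ge a\qquad\text{for all }x\in\M .
\]
\end{lem}

\begin{proof}
Otherwise there are points $x_n$ such that $\nu_n=\frac1n\int_0^n\delta_{x_n}\Pp_s\,ds$ satisfies $\nu_nf_n<a$. Embed $\M$ homeomorphically as a Borel subset of a compact metric space $\overline\M$. Along a subsequence, $\nu_n$ converges weakly to a probability measure $\bar\nu$ on $\overline\M$. Let $\nu$ be the restriction of $\bar\nu$ to $\M$, which may have mass less than one.

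Open subsets of $\M$ are traces of open subsets of $\overline\M$, and compact subsets of $\M$ are closed in $\overline\M$. The Portmanteau theorem, integrated over level sets, therefore gives the following for $\varphi:\M\to[0,\infty)$:
\begin{align}
\nu\varphi&\le\liminf\nu_n\varphi&&\text{if $\varphi$ is lower semicontinuous},\label{eq:lsc}\\
\nu\varphi&\ge\limsup\nu_n\varphi&&\text{if $\varphi$ is bounded and $\{\varphi\ge s\}$ is compact for $s>0$}.\label{eq:usc}
\end{align}

We claim that $\nu$ is invariant. Let $0\le\varphi\in C(\overline\M)$. Then $\Pp_t\varphi$ is continuous on $\M$ and $|\nu_n\Pp_t\varphi-\nu_n\varphi|\le2t\|\varphi\|_\infty/n$. So \eqref{eq:lsc} gives $\nu\Pp_t\varphi\le\bar\nu\varphi$. Thus $\nu\Pp_t\le\bar\nu$ as measures on $\overline\M$. Since $\nu\Pp_t$ is carried by $\M$, we get $\nu\Pp_t\le\nu$. The two measures have the same mass, so they are equal.

Fix an integer $m\ge\alpha$. For $s>0$, the set $\{f_m\le\alpha-s\}$ is a closed subset of the compact set $\{F\le\alpha-s\}$. Apply \eqref{eq:lsc} to $(f_m-\alpha)^+$ and \eqref{eq:usc} to $(f_m-\alpha)^-$. Since $f_m\le f_n$ for $n\ge m$, we obtain
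\[
\nu(f_m-\alpha)\le\liminf\nu_n(f_m-\alpha)\le a-\alpha<0 .
\]
In particular $\nu\neq0$. Letting $m\to\infty$, monotone convergence shows that $\nu$ is carried by $\M_0$ and that $\nu(F-\alpha)<0$. After normalizing $\nu$, this contradicts admissibility.
\end{proof}

\begin{lem}\label{lem:deficit}
Let $F$ be $\alpha$-admissible and $0<a<\alpha$. There are $n\ge1$ and $c,C>0$ such that
\[
\Delta^x=\sup_{t\ge0}\Big(at-\int_0^tf_n(X^x_s)\,ds\Big)
\]
satisfies $\Prb(\Delta^x>r)\le Ce^{-cr}$ for all $x\in\M$ and $r\ge0$.
\end{lem}

\begin{proof}
Take $n$ from Lemma \ref{lem:avg} for some $a'\in(a,\alpha)$. The variables
\[
\xi_k=\int_{(k-1)n}^{kn}(f_n(X_s)-a)\,ds
\]
satisfy $|\xi_k|\le b:=n(\|f_n\|_\infty+a)$ and $\E[\xi_k\mid\mathcal F_{(k-1)n}]\ge n(a'-a)$. If $cb\le1$, then $e^{-c\xi_k}\le1-c\xi_k+c^2b^2$. Hence $\exp(-c\sum_{j\le k}\xi_j)$ is a supermartingale for a small $c$ that does not depend on $x$. If $\Delta^x>r$, then $\sum_{j\le k}\xi_j<b-r$ for some $k\ge0$. By the maximal inequality, this has probability at most $e^{cb-cr}$.
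\end{proof}

\subsection{A Line-Crossing Inequality}
In case (a), the next lemma is a form of the Birnbaum--Marshall inequality \cite{BM61}.

\begin{lem}\label{lem:line}
Let $N$ have envelope $g$ with constant $u$. For $v\ge1$, $a\ge0$ and $T>0$,
\[
\Prb(N_t\le-v-at\text{ for some }t\le T)\le ug(v)+\int_0^Tg(v+at)\,dt .
\]
If $g$ is integrable, then $\liminf_{t\to\infty}N_t/t\ge0$ almost surely.
\end{lem}

\begin{proof}
Put $b(t)=v+at$.

\emph{Case (a).} The process $S_t=\phi(N_t^-)$ is a nonnegative right-continuous submartingale, and $N_t\le-b(t)$ implies $g(b(t))S_t\ge1$. Take $0=t_0<\dots<t_n=T$, and set $c_k=g(b(t_k))$ and $c_{n+1}=0$. Chow's maximal inequality \cite{Cho60} for nonnegative submartingales and nonincreasing weights states that
\[
\lambda\,\Prb\big(\max_kc_kS_{t_k}\ge\lambda\big)\le\sum_{k=0}^n(c_k-c_{k+1})\E S_{t_k}.
\]
Since $\E S_t\le u+t$, summation by parts bounds the right side by $ug(v)+\int_0^Tg(b(t))\,dt$. Refine the partition with $\lambda<1$ fixed, and then let $\lambda\uparrow1$.

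\emph{Case (b).} Let $\Psi(z)=(z^-)^2$ and $\Phi=\Psi\wedge1$. For $m\ge-1$ and $z\in\R$,
\begin{equation}\label{eq:rho}
\Phi(m+z)-\Psi(m)-\Psi'(m)z\le\rho(z).
\end{equation}
Indeed, the left side is at most $z^2$ because $\Psi'$ is $2$-Lipschitz. For $z\le0$ it is at most $1$, because $\Psi'\le0$. For $z\ge0$ it is at most $2z$, because $\Psi$ is nonincreasing and $\Psi'(m)\ge-2$.

Let $Z=N/b$ and $\tau=\inf\{t:Z_t\le-1\}$. Apply the It\^o--Meyer formula \cite[Section IV.7]{Pro05} to $\Psi(Z_{t\wedge\tau})$, using $\Psi''\le2$. The drift term $-\Psi'(Z)Za/b$ is nonpositive. Replacing $\Psi(Z_{t\wedge\tau})$ by $\Phi(Z_{t\wedge\tau})$ changes only the jump term at time $\tau$, and afterwards every jump term has the form \eqref{eq:rho}. Thus
\[
\Id_{\tau\le t}\le\Phi(Z_{t\wedge\tau})\le L_t+\int_0^t\frac{\sigma_s^2}{b(s)^2}\,ds+\sum_{s\le t}\rho\Big(\frac{N_s-N_{s-}}{b(s)}\Big)
\]
for a local martingale $L$ with $L_0=0$. Localization and Fatou's lemma give
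\[
\Prb(\tau\le T)\le\int_0^Tg(b(s))\,\E\chi_s\,ds\le ug(v)+\int_0^Tg(b(s))\,ds .
\]
The last step is an integration by parts, using that $g\circ b$ is nonincreasing.

For the final assertion, fix $a>0$ and let $T\to\infty$ and then $v\to\infty$. This gives $\inf_t(N_t+at)>-\infty$ almost surely.
\end{proof}

\subsection{Consequences of the Drift Condition}
We use the Tanaka--Meyer formula \cite[Section IV.7]{Pro05} in the following form. For semimartingales $Y$ and $Y'$, the process
\begin{equation}\label{eq:tanaka}
Y_t\wedge Y'_t-\int_0^t\Id_{Y_{s-}\le Y'_{s-}}\,dY_s-\int_0^t\Id_{Y_{s-}>Y'_{s-}}\,dY'_s
\end{equation}
is nonincreasing. Note also that Assumption \ref{asC} gives
\begin{equation}\label{eq:Wpath}
W(X^x_t)+\int_0^tW'(X^x_s)\,ds\le W(x)+Kt+M^W_t .
\end{equation}

\begin{lem}\label{lem:W}
Let Assumption \ref{asC} hold, and let $x\in\M$ and $r,T>0$.
\begin{enumerate}[label=(\roman*)]
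\item $\E\big[W(X^x_\tau)+\int_0^\tau W'(X^x_s)\,ds\big]\le W(x)+KT$ for all stopping times $\tau\le T$.
\item $\mu W'\le K$ for all $\mu\in P_{inv}(\M)$.
\item The integral $I^r_T=\int_0^T(W'\Id_{W\le r})(X^x_s)\,ds$ satisfies $\E\exp\big(\frac{I^r_T-2KT}{2r}\big)\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Wpath}, $M^W$ is bounded below on $[0,T]$. It is therefore a supermartingale, which gives (i). By (i), $\limsup_t\frac1t\int_0^t\Pp_s(W'\wedge n)\,ds\le K$ pointwise. Integrating against $\mu$ and using the reverse Fatou lemma gives $\mu(W'\wedge n)\le K$, and (ii) follows.

For (iii), let $Y=r+(W(X)\wedge r)$, which takes values in $[r,2r]$. By \eqref{eq:tanaka}, $dY\le K\,dt-dI^r+dL$ for a local martingale $L$. Put
\[
J_t=\exp\int_0^t\frac{dI^r_s-K\,ds}{Y_s}.
\]
The product rule gives $Y_tJ_t\le Y_0+\int_0^tJ_s\,dL_s$. The right side is a nonnegative local martingale, so $r\,\E J_T\le2r$. Finally, $\log J_T\ge I^r_T/(2r)-KT/r$.
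\end{proof}

\subsection{Stationary Sequences}
The next lemma uses standard ideas on tempered random variables; see \cite{Tan74} and \cite[Section 4.1]{Arn98}.

\begin{lem}\label{lem:tempered}
Let $(Q_n)_{n\in\mathbb Z}$ be a stationary sequence in $[0,\infty)$ with $\limsup_{n\to\infty}Q_n/n\le b$ almost surely, for a constant $b$. For every $\delta>0$ there is a finite random variable $\Theta_0$, measurable with respect to $(Q_m)_{m\le0}$, such that
\[
\E\big(\max_{1\le k\le n}Q_k-\Theta_0\big)^+\le\delta n\qquad\text{for all }n\ge1 .
\]
\end{lem}

\begin{proof}
Let $(Y_n)$ be a real stationary sequence whose increments are bounded on one side. By Birkhoff's theorem, $Y_n/n$ converges almost surely to the conditional mean of $Y_1-Y_0$ given the invariant $\sigma$-field. It also tends to $0$ in probability. Hence $Y_1-Y_0$ is integrable with mean zero, and $Y_n/n\to0$ almost surely. The same holds for the reversed sequence.

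Apply this first to $S_n=\sup_{m\ge n}(Q_m-(b+1)(m-n))$, which is finite and satisfies $S_{n+1}-S_n\le b+1$. We get $Q_{-n}/n\le S_{-n}/n\to0$. Therefore
\[
\Theta_n=\sup_{m\le n}\big(Q_m-\delta(n-m)\big)
\]
is finite. This sequence is stationary and $\Theta_{n+1}-\Theta_n\ge-\delta$, so $\E(\Theta_n-\Theta_0)=0$. The claim follows from $\Theta_n+\delta n\ge\max(\Theta_0,Q_1,\dots,Q_n)$.
\end{proof}

\section{Proof of the Local Theorems}\label{sec:local}

\subsection{Proof of Theorem \ref{compare}}
Let $\eta=(1-\theta)/4$ and apply Lemma \ref{lem:deficit} with $a=(1-\eta)\alpha$. By Assumption \ref{asB}(i), there is $A\ge A_0$ such that $n\,d(\cdot,\M_0)\le\eta\alpha$ on $\{V>A\}$. On this set $H\ge f_n-\eta\alpha$.

Let $Y_t$ be the right side of \eqref{eq:V} and let $\tau=\inf\{t:Y_t\le A\}$. Then $V(X_s)>A$ for $s<\tau$. Consider the event on which $\Delta^y\le\eta v$ and $M^V_t\ge-\theta(v+\alpha t)$ for all $t$. On this event, every finite $t\le\tau$ satisfies
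\[
Y_t\ge v+(1-2\eta)\alpha t-\eta v-\theta(v+\alpha t)\ge2\eta(v+\alpha t).
\]
If $\tau<\infty$, right continuity gives $Y_\tau\le A$. So when $2\eta v>A$, we have $\tau=\infty$ and $V(X_t)\to\infty$ on this event. The tail bound for $\Delta^y$ now proves (i), after decreasing $c$ and increasing $D$.

For (ii), apply Lemma \ref{lem:deficit} with any $a\in(0,\alpha)$. On $\{V(X_t)\to\infty\}$ we have $d(X_t,\M_0)\to0$, and $H(X_t)\ge f_n(X_t)-n\,d(X_t,\M_0)$ for all large $t$. Since $\Delta^y<\infty$, the lower limit in (ii) is at least $a$. Let $a\uparrow\alpha$ along a sequence.\qed

\subsection{Proof of Theorem \ref{main}}
Let $\eps>0$. By \eqref{eq:Wpath}, Assumption \ref{asB} remains true when $H$ and $M^V$ are replaced by
\[
F=H+\eps W'\qquad\text{and}\qquad N_t=M^V_t-\eps\big(W(y)+Kt+M^W_t\big).
\]
Theorem \ref{compare} applies to this pair. For $y\in\B$, Lemma \ref{lem:line} gives $\liminf N_t/t\ge-\eps K$. Hence $\liminf V(X_t)/t\ge\alpha-\eps K$ almost surely on $\{V(X_t)\to\infty\}$. Since $\eps$ is arbitrary, this proves the last assertion of the theorem.

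Now fix $\theta\in(0,1)$ and $\kappa>0$, and put $\delta=(1-\theta)/2$. Choose $\eps$ so that $2\eps\le\delta$ and $\eps(K+\kappa)\le\delta\alpha$. Let $y\in\B$ with $v=V(y)\ge\sup_\B W$. If
\[
M^V_t>-\theta(v+\alpha t)\quad\text{and}\quad M^W_t<v+\kappa t\qquad\text{for all }t,
\]
then $N_t\ge-(\theta+\delta)(v+\alpha t)$ for all $t$. For large $v$, Theorem \ref{compare}(i) and Lemma \ref{lem:line} therefore give
\[
1-\Prb(\Ex^y)\le ug(\theta v)+\frac{\bar g(\theta v)}{\theta\alpha}+uC_1g(v)+\frac{C_1\bar g(v)}{\kappa}+e^{-cv},
\]
where $u$ is the larger of the two envelope constants. By \eqref{eq:g}, the right side is at most
\[
\Big(\frac1{\theta^2\alpha}+\frac{C_1}\kappa+o(1)\Big)\bar g(v)\qquad\text{as }v\to\infty .
\]
It remains to take $\theta$ close to $1$ and $\kappa$ large.\qed

\subsection{Proof of the bound in Theorem \ref{single}}
The function $\beta(w)=h(w)/w$ is continuous, and it decreases to $0$ because the integral converges. For $\eps>0$, put
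\[
G_\eps=W'\cdot(\beta(W)\wedge\eps),\qquad I_t=\int_0^tG_\eps(X_s)\,ds,\qquad N=M^V-I .
\]
Since $W$ is proper, $G_\eps=G$ outside a compact set. Thus $H+G_\eps$ is $\alpha$-admissible, and Theorem \ref{compare} applies to the pair $(H+G_\eps,N)$. Let $\kappa=2K+1$. We claim that
\begin{equation}\label{eq:block}
\Prb\Big(\inf_{t\le T}N_t<-(\kappa+2)\eps T\Big)\le C_\eps\beta(T)\qquad\text{for all }T\ge W(y).
\end{equation}
Here and below, constants do not depend on $y$ or $T$.

\emph{The integral $I_T$.} Let $\lambda$ be the measure on $[1,\infty)$ with $\lambda([w,\infty))=\beta(w)\wedge\eps$. Its mass is at most $\eps$, and $I_T=\int I^r_T\,\lambda(dr)$. Lemma \ref{lem:W}(i) gives $\E I^r_T\le(K+1)T$. Lemma \ref{lem:W}(iii) and $z^+\le e^z$ give
\[
\E(I^r_T-\kappa T)^+\le4re^{-T/(2r)}\le8r^2/T .
\]
Combining the two bounds, and using $s\,\lambda([s,\infty))\le h(T)$ for $s\le T$, we find
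\[
\E(I_T-\kappa\eps T)^+\le\frac CT\int(r\wedge T)^2\lambda(dr)=\frac CT\int_0^T2s\,\lambda([s,\infty))\,ds\le2Ch(T).
\]
Hence $\Prb(I_T>(\kappa+1)\eps T)\le2C\beta(T)/\eps$.

\emph{The martingale.} Let $R=T/\beta(T)$ and $\tau=\inf\{t:W(X_t)>R\}$. By Lemma \ref{lem:W}(i), $\Prb(\tau\le T)\le(K+1)\beta(T)$. For $w\le T$ we have $h(w)\beta(w)\le\beta(1)h(T)$. For $T<w\le R$ we have $h(w)\beta(w)\le R\beta(T)^2=h(T)$. Therefore
\[
\E\langle M^V\rangle_{T\wedge\tau}\le Ch(T)\,\E\int_0^TW'(X_s)\,ds\le C'Th(T).
\]
Doob's inequality gives $\Prb(\sup_{t\le T\wedge\tau}|M^V_t|>\eps T)\le C'\beta(T)/\eps^2$. This proves \eqref{eq:block}.

\emph{Conclusion.} Since $\beta(T)\le2\int_T^{2T}h(w)w^{-2}dw$, we can sum \eqref{eq:block} over $T=2^kv$ for $k\ge0$. For any $v\ge W(y)$, this gives
\[
\Prb\big(N_t<-2(\kappa+2)\eps(v+t)\text{ for some }t\big)\le2C_\eps\int_v^\infty\frac{h(w)}{w^2}\,dw .
\]
Letting $v\to\infty$ shows that $\liminf N_t/t\ge-2(\kappa+2)\eps$. As $\eps$ is arbitrary, Theorem \ref{compare}(ii) yields $\Ex^y=\{V(X_t)\to\infty\}$ almost surely.

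Finally, fix $\eps$ with $4(\kappa+2)\eps\le1\wedge\alpha$, take $v=V(y)$, and use Theorem \ref{compare}(i) with $\theta=1/2$. The last integral is at least $h(1)/v$. So both the term $e^{-cv}$ and the range $1\le v\le D$ are absorbed into $C$.\qed

\section{Global Extinction}\label{sec:global}

The main step is to exclude invariant measures outside $\M_0$.

\begin{lem}\label{lem:noinv}
Under the hypotheses of either part of Theorem \ref{global}, we have $P_{inv}(\M)=P_{inv}(\M_0)$.
\end{lem}

\begin{proof}
Suppose not. The sets $\M_0$ and $\M_+$ are invariant and complementary, so ergodic decomposition gives an ergodic $\pi\in P_{inv}(\M_+)$. Let $(\tilde X_t)_{t\in\R}$ be the two-sided stationary process with marginal $\pi$.

\emph{Step 1: $H\in L^1(\pi)$ and $\pi H\le0$.} The function $H+W'$ is bounded below and $\pi W'\le K$, so $\pi H^-<\infty$. By Birkhoff's theorem, $\frac1t\int_0^tH(\tilde X_s)\,ds\to\pi H\in(-\infty,\infty]$ almost surely. Both $V(\tilde X_t)/t$ and $(M^V_t)^-/t$ tend to $0$ in probability. Hence \eqref{eq:V} forces $\pi H\le0$.

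\emph{Step 2: the negative part of $V$.} Let $m_n(x)=\E\sup_{s\le n}V^-(X^x_s)$. We claim that $m_n$ is finite $\pi$-almost everywhere and that $m_n/n\to0$ in $\pi$-probability. In part (ii) this is trivial.

In part (i), let $Q_n=\sup_{n-1\le s\le n}V^-(\tilde X_s)$. It is finite because equality in \eqref{eq:V} makes $V(\tilde X_s)$ cadlag. The strong law gives $\liminf V(\tilde X_t)/t\ge\pi H$, so $\limsup Q_n/n\le|\pi H|$. Given $\delta>0$, take $\Theta_0$ from Lemma \ref{lem:tempered}. Condition on $(\tilde X_s)_{s\le0}$. The Markov property and Jensen's inequality give
\[
\E\big(m_n(\tilde X_0)-\Theta_0\big)^+\le\delta n .
\]
Since $\Theta_0$ is finite and $\delta$ is arbitrary, the claim follows.

\emph{Step 3: comparison with a slower process.} Let $\eps=\alpha/(4K)$. Apply Lemma \ref{lem:avg} to $F=H+\eps W'$ with $a=3\alpha/4$. Call the resulting integer $k$, and put
\[
f=f_k,\qquad\bar f=\frac1k\int_0^k\Pp_sf\,ds\ge\frac{3\alpha}4,\qquad\psi=\frac1k\int_0^k\!\!\int_0^r\Pp_sf\,ds\,dr .
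\]
The function $\psi$ is bounded, and $\Pp_t\psi-\psi=\int_0^t\Pp_s(\bar f-f)\,ds$. Fix $x\in\M_+$. Then $\psi(X_t)-\int_0^t(\bar f-f)(X_s)\,ds$ is a martingale, so $\psi(X_t)$ has a cadlag modification $\Psi_t$.

Choose $A\ge0$ with $k\,d(\cdot,\M_0)\le\alpha/4$ on $\{V>A\}$. Define
\[
Y_t=V(X_t),\qquad Y'_t=A+\|\psi\|_\infty-\Psi_t+\eps W(X_t)\ge A,
\]
and let $O=\{V>A+2\|\psi\|_\infty+\eps W\}$. If $X_t\in O$, then $Y_t>Y'_t$. If $Y_t>Y'_t$, then $V(X_t)>A$, and so the drift of $Y'$ satisfies
\[
f-\bar f+\eps\Ll W\le\Big(H+\eps W'+\frac\alpha4\Big)-\frac{3\alpha}4+\eps(K-W')=H-\frac\alpha4 .
\]
All terms here are finite for almost every $t$. The drift of $Y$ is $H$. By \eqref{eq:tanaka}, there is a local martingale $L$ with $L_0=0$ such that
\begin{equation}\label{eq:min}
-V^-(X_t)\le Y_t\wedge Y'_t\le V(x)+\int_0^t\Big(H-\frac\alpha4\Id_O\Big)(X_s)\,ds+L_t .
\end{equation}

\emph{Step 4: the contradiction.} For $\pi$-almost every $x$, Steps 1 and 2 and \eqref{eq:min} bound $L$ below on $[0,n]$ by an integrable random variable. Hence $\E L_n\le0$, and
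\[
-\frac{m_n(x)+V(x)}n\le\frac1n\int_0^n\Pp_s\Big(H-\frac\alpha4\Id_O\Big)(x)\,ds .
\]
The left side tends to $0$ in $\pi$-probability. By the ergodic theorem, the right side tends to $\pi H-\frac\alpha4\pi(O)$ in $L^1(\pi)$. Thus $\frac\alpha4\pi(O)\le\pi H\le0$.

On the other hand, for each $m$ the set $O$ contains $\{V>D,\ W<m\}$ when $D$ is large. So \eqref{eq:acc} gives $\int_0^\infty e^{-t}\Pp_t\Id_O\,dt>0$ everywhere on $\M_+$. Integrating against $\pi$ gives $\pi(O)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{lem:noinv}, the function $H+\eps W'$ remains $\alpha$-admissible when $\M_0$ is replaced by $\M$. Lemmas \ref{lem:avg} and \ref{lem:deficit} hold with this replacement, and the distance term in $f_n$ then vanishes. Hence, for all $y\in\M_+$ and $\eps>0$, almost surely
\[
\liminf_{t\to\infty}\frac1t\Big(V(X_t)-M^V_t+\eps\int_0^tW'(X_s)\,ds\Big)\ge\alpha .
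\]
Letting $\eps\to0$ along a sequence proves (i). Part (ii) follows in the same way, because $\frac1t\int_0^tW'(X_s)\,ds$ is bounded in $L^1$ for $t\ge1$ by Lemma \ref{lem:W}(i).
\end{proof}

\begin{rem}\label{rem:necessary}
Suppose that $\M=\M_0\cup\M_+$ is compact, $W=W'=0$, $H$ is finite and continuous, and $\mu H=\alpha$ for all $\mu\in P_{inv}(\M_0)$. Assume equality in \eqref{eq:V}, with $M^V$ a local martingale. Then $\Prb(\Ex^y)=1$ for all $y\in\M_+$ \emph{if and only if} \eqref{eq:acc} holds and $\liminf M^V_t/t\ge0$ almost surely from every point of $\M_+$. The necessity of \eqref{eq:acc} is clear. For the strong law, apply Theorem \ref{compare}(ii) with $2\alpha-H$ in place of $H$, adjusting $M^V$ accordingly. This gives $\limsup\frac1t\int_0^tH(X_s)\,ds\le\alpha$ on $\Ex^y$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{The Extremal Process}

\begin{proof}[Proof of Theorem \ref{optimal}]
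Let $\M=\{0\}\cup[1,\infty]$, $\M_0=\{\infty\}$, $\M_+=\M\setminus\M_0$, $V(v)=v$ and $W=W'=1$. Put $\lambda(v)=g(v)\wedge v^{-1}$. The points $0$ and $\infty$ are absorbing. At $v\in[1,\infty)$ the process moves up with speed $\alpha+v\lambda(v)\in[\alpha,\alpha+1]$, and it jumps to $0$ at rate $\lambda(v)$.

The flow and the rate are continuous and $\lambda(v)\to0$ as $v\to\infty$, so the process is Feller. We have $H=\alpha$ on $[1,\infty]$ and $H(0)=0$. The martingale $M^V$ is bounded on bounded time intervals, with $\Gamma V(v)=v^2\lambda(v)$ for $v\ge1$. Thus Assumptions 1--4 of \cite{FS24} hold.

Definition \ref{def:env}(b) holds with $\chi=1$ and $u=0$, since
\[
\lambda(v)\rho(-v/r)\le g(v)\big(1\wedge(v/r)^2\big)\le g(r).
\]
For (a), let $\tau$ be the jump time. Before $\tau$ we have $M^V\ge0$, and afterwards $(M^V)^-\le X_{\tau-}$. Hence
\[
\E\phi((M^V_t)^-)\le\E\int_0^{t\wedge\tau}(\phi\lambda)(X_s)\,ds\le t .
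\]

For $v\ge1$, both $\Ex^v$ and $\{d(X_t,\M_0)\to0\}$ coincide with $\{\tau=\infty\}$, and
\[
\Prb(\tau=\infty)=\exp\Big(-\int_v^\infty\frac{\lambda(r)}{\alpha+r\lambda(r)}\,dr\Big).
\]
If $g$ is integrable, then $rg(r)\to0$ by monotonicity. The integral is then asymptotic to $\bar g(v)/\alpha$, which proves (i). Otherwise $\sum_k\min(2^kg(2^k),1)=\infty$, so $\int_1^\infty\lambda=\infty$ by Cauchy condensation. Then $\tau<\infty$ almost surely and $M^V$ is eventually constant, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FS}]
By \cite[Corollary 4.2]{FS24}, both $\E(M^V_t)^2$ and $\E(M^W_t)^2$ are at most $K(U(y)+Kt)$, where $U$ is the continuous function in their Assumption 5. Since $\{W\le m\}$ is compact, $M^V$ and $-M^W$ have envelope $g(r)=K^2r^{-2}$ on $\M_+\cap\{W\le m\}$. Theorem \ref{main} gives the bound. For this $g$, the process above has $\Gamma V\le K^2$. It therefore satisfies their Assumption 5 with $U\equiv1$ and $U'\equiv K$, and it attains equality.
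\end{proof}

\begin{rem}
Take $g(r)=1/(r\log(e+r))$ above, and let the process jump from $0$ to $1$ at rate one. Then \eqref{eq:acc} holds and $M^V$ has envelope $Cg$. Lemma \ref{lem:line} with $a=0$ gives $\Prb(M^V_t\le-\eps t)\le Ctg(\eps t)\to0$. So Theorem \ref{global}(ii) gives extinction in probability, while the process returns to $0$ infinitely often. The weak law therefore cannot replace the strong law in Theorem \ref{global}(i).
\end{rem}

\subsection{Rare Excursions to Infinity}

\begin{proof}[Proof of the last assertion of Theorem \ref{single}]
Suppose that $\int_1^\infty h(w)w^{-2}dw=\infty$. Then $k(w)=(1-1/w)h(w)$ is an increasing homeomorphism from $[1,\infty)$ onto $[0,\infty)$. By Fubini's theorem,
\begin{equation}\label{eq:div}
\int_0^\infty\frac{dv}{k^{-1}(v)}=\int_1^\infty\frac{k(w)}{w^2}\,dw=\infty .
\end{equation}
Let $\M=[0,\infty]\times[1,\infty)$ with coordinates $(v,w)$. Let $\M_0=\{v=\infty\}$, $\M_+=\M\setminus\M_0$, $V=v$ and $W=W'=w$. Between jumps,
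\[
\dot v=H(v,w):=1-(v\wedge1)k(w),\qquad\dot w=1-w .
\]
When $v<\infty$, the coordinate $w$ jumps up by $J(v)=e\,k^{-1}(v+2)$ at rate $1/J(v)$. There are no jumps on $\M_0$. The flow and the jump map are continuous. The rate is bounded and continuous, and it vanishes at $v=\infty$. So the process is Feller.

We have $\Ll W\le2-W$, $M^V\equiv0$ and $H+h(W)\ge1$. The only invariant probability measure on $\M_0$ is the point mass at $(\infty,1)$, where $H=1$. So the other hypotheses of the theorem hold with $\alpha=1$.

Since $v_t\le v_0+t$, the jump rate at time $t$ is at least $1/J(v_0+t)$. By \eqref{eq:div}, jumps almost surely occur at arbitrarily large times. After a jump at level $v$, we have $w\ge J(v)/e$ for one unit of time. During that time the first coordinate decreases with speed at least $v+1$ as long as it exceeds $1$. Hence $\liminf_{t\to\infty}V(X_t)\le1$ almost surely.
\end{proof}

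For $h(w)=w/\log(e+w)$, this process satisfies Assumptions \ref{asA}--\ref{asD}. So the hypothesis on $M^W$ in Theorem \ref{main} cannot simply be deleted.

\subsection{Discrete Time Ecological Models}
We consider the models of \cite{HNC21} and \cite[Section 10.3]{FS24}. The state $z=(x,x')$ lies in $\M=[0,\infty)^n\times\R^m$, and $Z(j+1)=T(Z(j),\xi_j)$ with i.i.d.\ environments $\xi_j$. The map $T$ is measurable, and it is continuous in $z$. Its first $n$ coordinates are $x_iR_i(z,\xi)$, with $R_i>0$ continuous in $z$. Let $\M_0=\{\min_ix_i=0\}$ and $\M_+=\M\setminus\M_0$.

Assume that a proper function $\Upsilon\ge1$ satisfies $\E\Upsilon(T(z,\xi))\le\varrho\Upsilon(z)+C$ with $0<\varrho<1$. Fix weights $p_i>0$ and let $\ell=\sum_ip_i\log R_i$.

\begin{thm}
Suppose that there is a random variable $\zeta\ge0$ with $\E\zeta<\infty$ and
\[
\Prb\big(\ell(z,\xi)>r\Upsilon(z)^{1/4}\big)\le\Prb(\zeta>r)\qquad\text{for all }z\in\M,\ r>0 .
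\]
Suppose also that $\int\E\ell(z,\xi)\,\mu(dz)\le-\alpha<0$ for every $\mu\in P_{inv}(\M_0)$. Then
\[
\Prb\Big(\limsup_{j\to\infty}\frac1j\sum_ip_i\log x_i(j)\le-\alpha\Big)\to1
\]
as the initial state approaches $\M_0$ within a bounded subset $\B$ of $\M_+$.
\end{thm}

\begin{proof}
Run the chain with an independent Poisson clock of rate one. This gives a Feller process $X$ with the same invariant measures and the same linear growth rates \cite[Section 9.3]{FS24}. Let
\[
V=-\sum_ip_i\log x_i,\qquad W=\sqrt\Upsilon,\qquad W'=(1-\sqrt\varrho)W .
\]
Assumption \ref{asC} follows from Jensen's inequality. The jumps of $W$ have second moment at most $C\Upsilon$, and $\E\Upsilon(X_t)$ is bounded uniformly in $t$ and over $\B$.

The jumps of $V$ equal $-\ell$. Truncating them from above at $k\ge1$ gives \eqref{eq:V} with $H_k(z)=\E[(-\ell(z,\xi))\wedge k]$, where $M^V$ is the compensated sum of the truncated jumps. The function $H_k$ is continuous by uniform integrability, and $|H_k|\le k+\Upsilon^{1/4}\E\zeta=o(W')$. By Lemma \ref{lem:W}(ii), the set $P_{inv}(\M_0)$ is compact and $\mu\mapsto\mu H_k$ is continuous on it. These functions increase with $k$ to a limit that is at least $\alpha$. So for each $a\in(0,\alpha)$, Assumption \ref{asD} holds for some $H_k$ with $a$ in place of $\alpha$.

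Let $g(r)=r^{-2}+\E[1\wedge(\zeta/r)^2]$, which is integrable by Remark \ref{rem:env}. For both $M^V$ and $-M^W$, the left side in Definition \ref{def:env}(b) is at most $C_k\Upsilon(X_{t-})g(r)$. So a multiple of $g$ is an envelope on $\B$, and Theorem \ref{main} applies. One value of $a$ gives $\Prb(V(X_t)\to\infty)\to1$. The last assertion of that theorem, with $a\uparrow\alpha$, gives the rate.
\end{proof}

\subsection{Linearized Stability for Parabolic SPDEs}
Let $\mathcal A\ge0$ be a self-adjoint operator with compact resolvent on a separable Hilbert space $\mathbb H$, and let $B$ be a cylindrical Wiener process. Consider
\begin{equation}\label{eq:spde}
du=(-\mathcal Au+f(u))\,dt+\sigma(u)\,dB .
\end{equation}
Here $f$ takes values in $\mathbb H$ and $\sigma$ in the Hilbert--Schmidt operators. Both maps are Lipschitz on $\mathbb H$, vanish at $0$, and are Gateaux differentiable at $0$. Well-posedness and It\^o's formula for $\|u\|^2$ are given in \cite[Section 4.2]{LR15}. The following result extends the finite-dimensional linearization principle of \cite[Chapter 7]{Kha12}.

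\begin{thm}
Suppose that every solution of the linearization of \eqref{eq:spde} at $0$, with deterministic initial value, satisfies $\limsup_{t\to\infty}\frac1t\log\|z_t\|\le-\alpha<0$ almost surely. Then there are $c,C>0$ such that, for all $u_0\in\mathbb H$,
\[
\Prb\Big(\limsup_{t\to\infty}\frac1t\log\|u_t\|\le-\alpha\Big)\ge1-C\|u_0\|^c .
\]
\end{thm}

\begin{proof}
Let $f_r(z)=f(rz)/r$ for $r>0$, let $f_0=Df(0)$, and define $\sigma_r$ likewise. These maps share a Lipschitz constant $\Lambda>0$ and are jointly continuous in $(r,z)$. Let $\M=[0,\infty)\times\{e\in\mathbb H:\|e\|\le1\}$, $\M_0=\{r=0\}$ and $\M_+=\{r>0\}$. For $(r,e)\in\M$, solve
\begin{align*}
dz&=(-\mathcal Az+f_r(z))\,dt+\sigma_r(z)\,dB,&z_0&=e,\\
dq&=(\|z\|^2-2\alpha q)\,dt,&q_0&=1-\|e\|^2 .
\end{align*}
Put $S=(\|z\|^2+q)^{1/2}$. Then $S_0=1$, and $S$ never vanishes because $q_t>0$ for $t>0$. Define $X_t=(rS_t,z_t/S_t)$. This process is Markov, by uniqueness together with the identity $f_r(sz)=sf_{rs}(z)$ for $s>0$ and its analogue for $\sigma$. By Gronwall's inequality, $(z_t,q_t)$ is continuous in probability with respect to $(r,e)$. So Assumption \ref{asA} holds.

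It\^o's formula gives $-\log S_t=\int_0^tH(X_s)\,ds+M_t$, where $M$ is a continuous martingale with $\langle M\rangle_t\le\Lambda^2t$ and
\begin{align*}
H(r,e)={}&\|\mathcal A^{1/2}e\|^2-\langle e,f_r(e)\rangle-\tfrac12\|\sigma_r(e)\|_{HS}^2+\|\sigma_r(e)^*e\|^2\\
&-\tfrac12\|e\|^2+\alpha(1-\|e\|^2).
\end{align*}
The first term is $+\infty$ outside the domain of $\mathcal A^{1/2}$, and the others are bounded and continuous. Thus Assumption \ref{asB} holds with $V=-\log r$ and $M^V=M$. The function $F=H+(r-1)^+$ has compact sublevel sets, and it equals $H$ on $\M_0\cup\{V>0\}$.

On $\M_0$, the process $z$ solves the linearized equation. The hypothesis and the equation for $q$ then give $\limsup\frac1t\log S_t\le-\alpha$. Since $M_t/t\to0$, Birkhoff's theorem yields $\mu H\ge\alpha$ for all $\mu\in P_{inv}(\M_0)$. So $F$ is $\alpha$-admissible.

The exponential martingale inequality gives
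\[
\Prb\big(M_t<-\tfrac12(v+\alpha t)\text{ for some }t\big)\le e^{-\alpha v/(2\Lambda^2)} .
\]
For $u_0\ne0$, start $X$ at $(\|u_0\|,u_0/\|u_0\|)$. Then $u_t=\|u_0\|z_t$, so $\|u_t\|\le e^{-V(X_t)}$. The claim follows from Theorem \ref{compare} with $\theta=1/2$ and $v=-\log\|u_0\|$.
\end{proof}

\end{document}
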